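\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact laws for the birth and extinction of branched flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rays crossing a weak potential gather into branches, which first multiply and then fade. Simulations in periodic potentials have suggested that caustics multiply exponentially when the dynamics is chaotic, and that the number of visible branches relaxes to a positive constant sustained by superwires. Working in the quasi-2D ray approximation, we prove a sharp form of the first law and correct the second. In any smooth potential with bounded derivatives, caustics multiply at the rate at which the wavefront lengthens. In a lattice, the supremum of this rate over incidence angles is the topological entropy. For an open and dense set of periodic potentials and angles, the number of visible branches is exactly zero after a finite time. In the core of a superwire we obtain this number asymptotically, with its prefactor and without assuming integrability. It grows linearly, decays as $t^{-1/3}$ under axial illumination, crosses over to $t^{-1}$ off axis, and finally vanishes. These power laws are caused by shear and do not involve stickiness.
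\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A soap film, a semiconductor and the ocean floor can all split a smooth wave into bright filaments~\cite{patsyk,topinka,degueldre}. This pattern, known as branched flow~\cite{heller}, is built on the caustics of the rays. Two basic questions are how fast the branches appear and how long they last.

For random potentials, Kaplan~\cite{kaplan} argued that the number of caustics follows the mean stretching of the wavefront. He used a log-normal model of the stretching to predict an exponential decay of the visible branches, and these statistics were developed further in Ref.~\cite{metzger}. Periodic potentials produce branched flow too, along with stable channels called superwires~\cite{daza,graf}.

The closest work to ours is that of Wagemakers \emph{et al.}~\cite{source}. From simulations and heuristic arguments, they proposed that in non-integrable periodic potentials the numbers of caustics and of visible branches obey
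\begin{equation}\label{eq:old}
N_c\propto e^{\alpha t},\qquad N_b\propto e^{-\Omega t}+C_\infty ,
\end{equation}
with a floor $C_\infty>0$ due to the superwires. Neither law was proved, and neither $\alpha$ nor $C_\infty$ was calculated.

Here we determine what lies behind both constants. Theorem~\ref{th:birth} proves Kaplan's relation between caustics and stretching for each individual potential and plane wave. The relation between stretching and entropy is classical~\cite{yomdin,newhouse} (see Ref.~\cite{zang} for recent work), so this ties $\alpha$ to the topological entropy. Theorem~\ref{th:death} shows that generically $C_\infty=0$, whether or not superwires are present. Theorem~\ref{th:wire} gives the algebraic law that replaces the floor in a superwire.

Section~\ref{sec:methods} sets up the model and lists the published theorems that we use. The laws are stated and proved in Sec.~\ref{sec:results}, and their scope is discussed in Sec.~\ref{sec:discussion}.

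\section{\label{sec:methods}Methods}

All our arguments are analytical. The letters $C$ and $c$ denote positive constants, independent of time, that may change from line to line.

\subsection{Ray dynamics}

In the quasi-2D approximation~\cite{kaplan,source} the longitudinal coordinate serves as time, and
\begin{equation}
\dot y=p,\qquad \dot p=-V_y(t,y).
\end{equation}
A plane wave is the family of rays $z_t(a)=(y,p)$ with $z_0(a)=(a,p_0)$ and $0\le a\le b$, where $p_0$ sets the incidence angle. The stretching factor $s=\partial y/\partial a$ solves the Jacobi equation
\begin{equation}\label{eq:jacobi}
\ddot s=-V_{yy}\,s .
\end{equation}
The tangent to the front in phase space is $v=(s,\dot s)$, and $|\partial_t\log|v||\le\Lambda\equiv\max(1,\sup|V_{yy}|)$. The length of the front and its running maximum are
\begin{equation}
\ell(t)=\int_0^b|v|\,da,\qquad \ell^*(t)=\max_{t'\le t}\ell(t').
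\end{equation}

Writing $v=|v|(\sin\psi,\cos\psi)$ gives
\begin{equation}\label{eq:prufer}
\dot\psi=\cos^2\psi+V_{yy}\sin^2\psi .
\end{equation}
Thus $|\dot\psi|\le\Lambda$, and $\dot\psi\ge1/2$ in a fixed neighborhood of each multiple of $\pi$. Each such neighborhood is crossed at most once, and boundedly many are visited per unit time. It follows that, for every ray and all $T\ge0$, $u>0$,
\begin{equation}\label{eq:brief}
\big|\{t\in[T,T+1]:|s(t,a)|\le u|v(T,a)|\}\big|\le Cu .
\end{equation}

\subsection{Counting caustics and branches}

The number of caustics $N_c(t)$ is the number of zeros of $s(t,\cdot)$. For branches we use the manifold tracking criterion of Ref.~\cite{source}. Given $\varepsilon>0$ and $0<\delta<b$, a \emph{visible branch} is a connected component of
\begin{equation}
\{a:|s(t,a)|<\varepsilon\}
\end{equation}
that contains a caustic and has length at least $\delta$. Their number is $N_b(t)$.

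The length $\delta$ is the least flux that a branch must carry. In Ref.~\cite{source} a branch must contain $N_r$ rays. For rays of spacing $\Delta$, this count lies between ours for $\delta=(N_r+1)\Delta$ and for $\delta=(N_r-1)\Delta$.

\subsection{Potentials}

Throughout, $V$ is smooth and each of its derivatives is bounded. This allows lattices as well as disordered arrays of scatterers. We call $V$ \emph{periodic} if it has period $1$ in $t$ and $b$ in $y$, and we give the space of such potentials the $C^\infty$ topology. Propagation over one period is then an area-preserving map $f$ of the cylinder. Our reference example is $V=\sin y$, which has the same transverse force as the integrable potential $\sin x+\sin y$ of Ref.~\cite{source}.

We use the following published results.

(A) For periodic $V$, the map $f$ has invariant circles with irrational rotation numbers at arbitrarily large positive and negative $p$~\cite{you}. Hence every bounded set lies in a compact invariant annulus. Cutting off the Hamiltonian at large $|p|$ and capping the ends extends $f$ from that annulus to a smooth area-preserving map of the sphere.

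(B) Under a $C^\infty$ diffeomorphism of a closed surface, the length of a smooth curve contained in a compact invariant set grows at an exponential rate no larger than the topological entropy of that set~\cite{yomdin}. A positive entropy is the supremum of the entropies of transitive horseshoes~\cite{katok}.

(C) Suppose that a smooth area- and orientation-preserving diffeomorphism of the sphere has these two properties:
\begin{itemize}
\item[(G1)] Every periodic point is a saddle, or is elliptic with irrational rotation number and nonzero twist.
\item[(G2)] Stable and unstable manifolds of saddles meet only transversally.
\end{itemize}
Then the union of the stable manifolds of the saddles is dense~\cite{franks}.

(D) There are $l$ and $d_0>0$ with the following property~\cite{moser}. Let $0<|g|\le1$, and let
\[
(\theta,x)\mapsto(\theta+\theta_0+gx+P_1,\;x+P_2),\qquad 0\le x\le1,
\]
be a map of an annulus under which every encircling curve meets its image. If $\|P_1\|_{C^l}+\|P_2\|_{C^l}\le d_0|g|$, the map has an encircling invariant circle.

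\section{\label{sec:results}Results}

We treat the creation of caustics first and their visibility afterwards.

\subsection{Birth of the branches}

The estimate of Ref.~\cite{kaplan} assumes that the front folds about once per correlation length. A long front must indeed fold often. The difficulty is the converse, since a short front could carry a great many tiny folds. We show that these cannot change the exponential rate.

\begin{theorem}\label{th:birth}
For every potential and every plane wave there is a set of times $E$ of finite measure such that, for each $\eta>0$,
\begin{equation}\label{eq:birth}
c\,t^{-4}\ell(t)\le1+N_c(t)\le C_\eta e^{\eta t}\ell^*(t)
\end{equation}
for all $t\ge1$ outside $E$.
\end{theorem}

Some times must be excluded, because a harmonic well focuses a whole interval of rays at once. The proof rests on a bound for the total turning of the front,
\[
K(t)=\int_0^b|\partial_a\psi|\,da .
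\]
We obtain it by a one-dimensional version of Yomdin's subdivision method~\cite{yomdin}. Related control of tangent directions is used in Ref.~\cite{bcs}.

\begin{lemma}\label{lem:turn}
For each integer $d\ge3$ there are an integer $m$ and a constant $C$ such that $K(T)\le Ce^{10\Lambda T/(d-1)}\ell^*(T)$ whenever $T$ is a multiple of $m$.
\end{lemma}

\begin{proof}
Below, $B$ denotes constants depending only on $d$. Put $L=e^{\Lambda m}$, and let $F_k$ be the flow from time $km$ to $(k+1)m$. Then $\|DF_k\|\le L$, and the higher derivatives are bounded uniformly in $k$. Choose $\rho>0$ with $\rho^{j-1}\|D^jF_k\|\le1$ for $2\le j\le d$. For an interval $J$ set
\[
[z]_{J,j}=\rho^{-1}|J|^j\sup_J|\partial_a^jz| .
\]
Call $J$ \emph{$k$-regular} if $[z_{km}]_{J,j}\le1$ for $1\le j\le d$. We construct partitions of $[0,b]$ into $P_k$ such intervals, starting with $P_0=\lceil b/\rho\rceil$ equal ones.

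Let $J$ be $k$-regular and write $z=z_{(k+1)m}$. The chain rule gives $[z]_{J,j}\le BL$ for $1\le j\le d$. Cut $J$ into $\lceil(BL)^{1/d}\rceil$ equal parts $J'$, so that $[z]_{J',d}\le1$. Taylor's formula and the equivalence of norms on polynomials of degree less than $d$ give
\[
M'\equiv\max_{1\le j\le d}[z]_{J',j}\le B(1+\ell_{J'}/\rho),
\]
where $\ell_{J'}$ is the length of $z(J')$. Also $M'\le BL$. Cutting $J'$ into $\lceil M'\rceil$ equal parts yields $(k+1)$-regular intervals. Therefore
\[
P_{k+1}\le BL^{1/d}P_k+B\rho^{-1}\ell\big((k+1)m\big),
\]
and one step shortens an interval by a factor of at most $BL^2$. Fix $m$ so that $L^{1/d}\ge B$. At $T=nm$, the number and the lengths of the intervals satisfy
\begin{equation}\label{eq:pieces}
P_n\le Ce^{2\Lambda T/d}\ell^*(T),\qquad |J|\ge c\,e^{-3\Lambda T}.
\end{equation}

Cut each of these intervals into $Q=\lceil C_1e^{8\Lambda T/(d-1)}\rceil$ equal parts, and parametrize each part affinely by $[0,1]$. Regard $v$ as a complex number and write $v=\Pi+R$, where $\Pi$ is its Taylor polynomial of degree $d-2$. With primes denoting derivatives in the new parameter, regularity gives
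\begin{align*}
|R|,\,|R'|&\le\rho\,Q^{1-d}/|J|\le CC_1^{1-d}e^{-5\Lambda T},\\
|v'|&\le\rho/|J|\le Ce^{3\Lambda T}.
\end{align*}
Since $|v|\ge e^{-\Lambda T}$, a large $C_1$ ensures $|R|\le|v|/2$ and
\[
\left|\frac{v'}{v}-\frac{\Pi'}{\Pi}\right|
=\frac{|R'v-v'R|}{|v||\Pi|}\le1 .
\]
The argument of each linear factor of $\Pi$ has total variation at most $\pi$. So $v$ turns by at most $\pi d$ on each part, and $K(T)\le\pi d\,QP_n$. Equation~(\ref{eq:pieces}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:birth}]
By Eq.~(\ref{eq:prufer}), the caustics lie on smooth graphs $t=t_k(a)$ defined by $\psi=k\pi$. On them $\dot\psi=1$, so $t_k'=-\partial_a\psi$. A change of variables gives
\[
\int_T^{T+m}\!N_c\,dt=\sum_k\int_{t_k(a)\in[T,T+m]}|\partial_a\psi(t_k(a),a)|\,da ,
\]
and each $a$ contributes to at most $1+\Lambda m$ terms. Differentiating Eq.~(\ref{eq:prufer}),
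\[
\partial_t\partial_a\psi=(V_{yy}-1)\sin2\psi\,\partial_a\psi+V_{yyy}\,s\sin^2\psi .
\]
By Gronwall's inequality, each integrand above is at most $C(|\partial_a\psi(T,a)|+|v(T,a)|)$. The sum is thus at most $C[K(T)+\ell(T)]$. Since $d$ is arbitrary in Lemma~\ref{lem:turn},
\[
\int_n^{n+1}N_c\,dt\le C_\eta e^{\eta n/2}\ell^*(n).
\]
Outside a subset of $[n,n+1]$ of measure $n^{-2}$, the count $N_c(t)$ is at most $n^2$ times this integral. This gives the upper bound.

For the lower bound, note that $|y-a-p_0t|\le Ct^2$ and that $y$ is monotone in $a$ between caustics. Hence
\[
\int_0^b|s|\,da\le Ct^2(1+N_c).
\]
Average Eq.~(\ref{eq:brief}), with $T=n$ and $u=n^{-2}$, against the probability measure $|v(n,a)|\,da/\ell(n)$. Outside a set of times of measure $2Cn^{-2}$, the rays with $|s(t,a)|>n^{-2}|v(n,a)|$ have probability at least $1/2$. At such times $\int|s|\,da\ge\ell(n)/(2n^2)$, which gives the lower bound. Both families of exceptional sets have summable measures.
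\end{proof}

For periodic $V$, let $h$ be the supremum of the topological entropies of $f$ on compact invariant annuli. Let $\alpha_-(p_0)$ and $\alpha_+(p_0)$ be the lower and upper limits of $t^{-1}\log(1+N_c)$ as $t\to\infty$ outside $E$.

\begin{corollary}
Every plane wave has $\alpha_+\le h$. For each $\eta>0$, we have $\alpha_-\ge h-\eta$ on an open interval of $p_0$. In particular, some plane wave produces exponentially many caustics if and only if $h>0$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{th:birth}, (A) and (B). If $h>0$, take a transitive horseshoe of positive entropy $h'>h-\eta$ and a saddle $O$ in it. The stable manifold $W^s(O)$ is not contained in a circle $p=\mathrm{const}$, since it crosses the local unstable manifold transversally at $O$ and at points accumulating on $O$. So the fronts in an open interval of $p_0$ cross $W^s(O)$ transversally.

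By the inclination lemma, an iterate of such a front crosses a Markov rectangle of the horseshoe. After $n$ further iterates it makes at least $e^{h'n-o(n)}$ disjoint crossings, as in Ref.~\cite{newhouse}. Thus $\ell(t)\ge e^{h't-o(t)}$, and Theorem~\ref{th:birth} applies.
\end{proof}

Zero entropy does not make $N_c$ bounded, although Ref.~\cite{source} reports saturation in the integrable case. For $V=\sin y$ and $p_0=0$, the ray at the minimum has $\psi=\pi/2+t$, while the ray at the maximum has $0<\psi<\pi$. The intermediate value theorem gives $N_c\ge2\lfloor t/\pi\rfloor$. This is the proliferation of caustics described by Berry and O'Dell~\cite{berryodell}.

\subsection{Death of the branches}

A positive floor in Eq.~(\ref{eq:old}) requires intervals of length $\delta$ that are unstretched at arbitrarily late times. Generically there are none.

\begin{theorem}\label{th:death}
For each $\delta$ there is an open and dense set of pairs $(V,p_0)$, with $V$ periodic, that have the following property. There are $c,\lambda>0$ such that, for all sufficiently large $t$,
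\begin{equation}\label{eq:stretch}
\max_{a\in J}|s(t,a)|\ge c\,e^{\lambda t}
\end{equation}
on every interval $J$ of length $\delta$. Consequently, for every $\varepsilon$, $N_b(t)=0$ after a finite time.
\end{theorem}

By Baire's theorem, a residual set of pairs has this property for all $\delta$ at once. The idea is that stable manifolds of saddles reach everywhere, including the interior of the islands. To use (C), we must obtain (G1) and (G2) by changing only the potential. We do so by the usual Kupka--Smale argument~\cite{robinson,oliveira}.

\begin{lemma}\label{lem:generic}
For a residual set of periodic potentials, $f$ satisfies (G1) and (G2), and the union of the stable manifolds of its saddles is dense in the cylinder.
\end{lemma}

\begin{proof}
Draw the rays on the $(t,y)$ torus. Distinct passages through a point have different slopes, so crossings are isolated. A periodic ray therefore has a short segment that the rest of the ray avoids. A ray joining two saddles, possibly equal, has such a segment at negative times, which the two limiting periodic rays avoid as well.

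Add a potential $W$ supported near this segment. The first-order displacement $u$ of the ray solves $\ddot u+V_{yy}u=-W_y$. For each solution $j$ of Eq.~(\ref{eq:jacobi}), the quantity $j\dot u-\dot\jmath u$ changes across the segment by
\[
-\int W_y\,j\,dt .
\]
We may prescribe $W_y$ inside the segment, and no nonzero $j$ vanishes throughout it. So two choices of $W$ span all displacements $(u,\dot u)$. For a periodic point $z$ of least period $q$, they move $f^q(z)-z$ in any direction. For a connecting ray, they move the unstable manifold in any direction at the intersection point and leave the stable manifold fixed there.

Apply Sard's theorem to these two-parameter families. Near each solution, the potentials for which all solutions in a fixed compact neighborhood are nondegenerate form an open and dense set. Countably many such neighborhoods cover all pairs of a potential and a solution. Hence, for a residual set of $V$, property (G2) holds and no periodic point has multiplier $1$ over its least period.

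Periodic rays $y_*$ without multiplier $1$ lie on countably many local continuations in $V$. Let $\phi(t)$ be supported in the segment. A perturbation equal to $\phi(t)(y-y_*)^2$ near the segment preserves the ray. It changes the monodromy through the three integrals of $\phi$ against $j_1^2$, $j_1j_2$ and $j_2^2$, where $j_1,j_2$ are independent solutions of Eq.~(\ref{eq:jacobi}). These functions are independent on every interval, because $j_1/j_2$ is not constant. So the monodromy can be moved freely in $SL(2,\mathbb R)$, and avoiding any given root of unity as a multiplier is an open and dense condition.

At an elliptic ray without resonances of order at most four, add $\mu\phi(t)(y-y_*)^4$ with $\phi\ge0$, $\phi\not\equiv0$. The terms of lower order are unchanged. The twist shifts by a nonzero multiple of $\mu$, because $\phi(y-y_*)^4$ has positive average over the linearized motion. So nonzero twist is also open and dense. Intersecting these countably many conditions gives (G1).

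Finally, extend $f$ from an invariant annulus to the sphere as in (A). The boundary circles contain no periodic points. Robinson's perturbations~\cite{robinson} are supported near periodic and connecting orbits, so they give (G1) and (G2) in the two open caps without altering the annulus. Stable manifolds of saddles in the caps stay in the caps. Thus (C) gives density in the annulus, which was arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:death}]
Choose finitely many open intervals such that every interval of length $\delta$ contains one of them. It suffices to treat one of these, say $J$. Call $(V,p_0)$ \emph{good} if there is a saddle $O$, of period $q$, such that:
\begin{itemize}
\item[(i)] $z_0(J)$ crosses $W^s(O)$ transversally;
\item[(ii)] for some compact arc $\Sigma\subset W^u(O)$ through $O$, the coordinate $y$ is nonconstant on the image of $\Sigma$ at each time $\tau\in[0,q]$.
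\end{itemize}
Goodness is an open condition, because compact parts of invariant manifolds depend continuously on $V$ in the $C^1$ sense.

Suppose the pair is good. The inclination lemma gives intervals $J_n\subset J$ with $|J_n|\le Ce^{-\lambda nq}$, for some $\lambda>0$, such that $z_{nq}(J_n)\to\Sigma$. By (ii) and compactness, for large $n$ the function $y(nq+\tau,\cdot)$ varies by at least $c$ on $J_n$, uniformly in $\tau\in[0,q]$. The mean value theorem gives Eq.~(\ref{eq:stretch}).

It remains to prove density. We may start from a potential given by Lemma~\ref{lem:generic} for which $V_{yy}(0,\cdot)$ is not identically zero on $J$. Some stable manifold $W^s(O)$ then passes through a point $(a,p)$ with $a\in J$, $V_{yy}(0,a)\ne0$, and $p$ as close to $p_0$ as we wish.

If its tangent there is not horizontal, replacing $p_0$ by $p$ gives (i). If it is horizontal, Eq.~(\ref{eq:prufer}) shows that it ceases to be so after any small time $\tau>0$. We then replace $V(t,y)$ by $V(t+\tau,y)$, and $p_0$ by the momentum of this ray at time $\tau$. This small change gives (i). It preserves (G1) and (G2), since it conjugates $f$.

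Suppose that at some phase $\tau$ all of $W^u(O)$ lay in a vertical line. By (A), each half of it would be a bounded segment, whose points converge to a periodic endpoint. By (G1) and (D), elliptic points are surrounded by arbitrarily small invariant circles and attract no other orbit. So the endpoint would be a saddle whose stable manifold contains the segment, contradicting (G2). Thus at each phase some compact arc of $W^u(O)$ is not vertical. Compactness of $[0,q]$ gives a single arc satisfying (ii).
\end{proof}

\subsection{Decay inside a superwire}

We now find how the branches of a superwire disappear. Near a stable ray the front winds into a whorl~\cite{whorls}. Its folds become more numerous with time, but each carries less flux.

Let $V$ be periodic, and let $y_*(t)$ be an elliptic ray of period $q$ with irrational rotation number and nonzero twist. By Lemma~\ref{lem:generic}, generically all elliptic rays are of this kind. The Birkhoff normal form~\cite{moser} and Borel's lemma provide a smooth, $q$-periodic complex coordinate $w$, canonical up to a constant factor, in which
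\begin{align}
\dot w&=i\omega(|w|^2)\,w+R(t,w),\label{eq:nf}\\
y-y_*&=\mathrm{Re}[\Gamma(t)w]+O(|w|^2).\label{eq:y}
\end{align}
Here $\omega(I)=\omega_0+\beta I+O(I^2)$ with $\beta\ne0$, and $R$ vanishes to all orders at $w=0$. We scale $w$ so that at $t=0$ the unit horizontal vector at the axis is sent to $1$. The positive periodic function $A(t)=|\Gamma(t)|$ is then the envelope of $s$ on the axis.

Let $w_0(a)$ be the initial front. Shift the label $a$ so that $|w_0|$ is smallest at $a=0$, and put $\nu=|w_0(0)|$. This offset is zero for incidence along the axis, and is otherwise comparable to the misalignment $|p_0-\dot y_*(0)|$.

Fix any $\kappa\in(0,1)$ and put $r=\delta^\kappa$. Let $N_b^{\rm w}(t)$ count the visible branches that have a caustic in the core $|a|\le r$. Define $a_*(t)>0$ and $\mathcal N(t)$ by
\begin{align}
a_*^2\sqrt{a_*^2+\nu^2}&=\frac{\varepsilon}{2A(t)\beta^2t^2\delta},\label{eq:astar}\\
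\mathcal N(t)&=\frac{2}{\pi}|\beta|\,t\,\min(r,a_*)^2 .\label{eq:law}
\end{align}

\begin{theorem}\label{th:wire}
Fix the potential, the elliptic ray, $\varepsilon$ and $\kappa$. For each $\eta>0$ there is $C_\eta$ such that, for all sufficiently small $\delta$, all $\nu\le r$ and all $t\ge r^{-2}$,
\begin{equation}\label{eq:wire}
|N_b^{\rm w}(t)-\mathcal N(t)|\le\eta\,\mathcal N(t)+C_\eta .
\end{equation}
Moreover, $N_b^{\rm w}(t)=0$ for all $t\ge C\delta^{-2}$. The constants do not depend on $\delta$ or $\nu$.
\end{theorem}

Thus $N_b^{\rm w}\simeq\mathcal N$ whenever the branches are numerous. The count grows linearly until $a_*=r$. After that,
\begin{equation}\label{eq:regimes}
\mathcal N\simeq
\begin{cases}
\dfrac{2}{\pi}\Big(\dfrac{\varepsilon}{2A\delta}\Big)^{2/3}(|\beta|t)^{-1/3}, & a_*\gg\nu,\\[3mm]
\dfrac{\varepsilon}{\pi A|\beta|\nu\delta}\;t^{-1}, & a_*\ll\nu .
\end{cases}
\end{equation}
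For $\nu=0$, the first line describes the whole range $(\delta r^3)^{-1/2}\ll t\ll\delta^{-2}$.

\begin{proof}
We work on $|a|\le2r$, and primes denote derivatives in $a$. The first three steps concern $r^{-2}\le t\le\delta^{-3}$.

\emph{Step 1: removing the remainder.} Substitute $w=ue^{it\omega(|u|^2)}$ in Eq.~(\ref{eq:nf}). The $j$th derivatives of this substitution and of its inverse are $O((1+t)^j)$. For $|w|\le3r$, every derivative of $R$ is $O(\delta^M)$ for every $M$, because $R$ is flat and $r=\delta^\kappa$. Hence the vector field governing $u$ has the same property. Integrating it, we obtain
\[
w=w_0e^{it\omega(\varrho^2)}+O(\delta^M),\qquad \varrho=|w_0(a)|,
\]
with any fixed number of $a$-derivatives. This error is absorbed in all the estimates of Steps 2 and 3.

\emph{Step 2: the outer folds.} We have $(\varrho^2)''=2+O(r)$, and $(\varrho^2)'=0$ at $a=0$. Putting $k=t\,\partial_a\omega(\varrho^2)$, we get $k'=O(t)$ and
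\[
\varrho=\sqrt{a^2+\nu^2}\,[1+O(r)],\qquad k=2\beta ta\,[1+O(r)].
\]
Differentiation gives
\[
w'=ikw+O(1),\qquad w''=-k^2w+O(1+|k|+t\varrho).
\]

Fix a large $\chi$ and consider the region $|\beta|ta^2\ge\chi$. There $|k|\varrho\ge\chi$, $k^2\ge|\beta|t\chi$ and $|k|\ge1$. Write $\Theta=\arg(\Gamma w)$ and $\sigma=r+1/\chi$. Equation~(\ref{eq:y}) yields
\begin{align*}
s&=-Ak\varrho\,[\sin\Theta+O(\sigma)],\\
s'&=-Ak^2\varrho\,[\cos\Theta+O(\sigma)],\\
\Theta'&=k\,[1+O(\sigma)].
\end{align*}
So, for a suitable $C_2$, the inequality $|s|\le\varepsilon$ holds only inside the intervals where $\Theta$ is within $C_2\sigma$ of a multiple of $\pi$.

On each such interval $s$ is monotone and runs across $[-\varepsilon,\varepsilon]$. The interval has length $O(\sigma|a|/\chi)$, so $k$ and $\varrho$ are constant on it up to a factor $1+O(\sigma)$. It therefore contains exactly one component of $\{|s|<\varepsilon\}$. This component has one caustic, and its length is
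\[
\frac{2\varepsilon\,[1+O(\sigma)]}{Ak^2\varrho}
=\frac{\varepsilon\,[1+O(\sigma)]}{2A\beta^2t^2a^2\sqrt{a^2+\nu^2}} .
\]
By Eq.~(\ref{eq:astar}), it is visible if $|a|\le(1-C\sigma)a_*$, and invisible if $|a|\ge(1+C\sigma)a_*$. Counting the multiples of $\pi$ passed by $\Theta$ on both sides of $a=0$ gives
\begin{equation}\label{eq:outer}
\mathcal N(t)\,[1+O(\sigma)]+O(\chi)
\end{equation}
visible branches. The last term includes the intervals cut by the ends of the region.

\emph{Step 3: the inner folds.} In the remaining region put $\xi=a\sqrt{|\beta|t}$, so that $\xi^2\le\chi$. As $\delta\to0$, uniformly and with any fixed number of $\xi$-derivatives,
\[
\frac{y-y_*}{A\,[\nu+(|\beta|t)^{-1/2}]}
=\mathrm{Re}\big[(c_0+c_1\xi)e^{\pm i\xi^2}\big]+o(1).
\]
The complex coefficients depend on $t$ and $\nu$ and satisfy $|c_0|+|c_1|=1$.

The leading terms form a compact family of analytic functions. None is constant, as its even and odd parts show. Hence there is $j$ such that, at every point and for every member of the family, one of the first $j$ derivatives is bounded away from zero. The same derivative stays away from zero on an interval of fixed length, also after adding the $o(1)$ term. Rolle's theorem then bounds the number of caustics by a constant depending only on $\chi$. Taking $\chi$ large in Eq.~(\ref{eq:outer}) proves Eq.~(\ref{eq:wire}) for $t\le\delta^{-3}$.

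\emph{Step 4: extinction.} Let $\delta^2/30\le I_0\le7r^2$, and write $|w|^2=I_0+\delta^3x$ with $0\le x\le1$. In the variables $(\arg w,x)$, the period map has the form in (D), with $g=q\,\delta^3(d\omega/dI)(I_0)$ and perturbations $O(\delta^6)$ in $C^l$. The intersection property holds because the map preserves area and fixes $w=0$. So each of these annuli contains an invariant circle. For the rays with $\delta/4\le|a|\le2r$ it follows that, \emph{at all times},
\[
|w|^2=\varrho^2+O(\delta^3),\qquad
\frac{d}{dt}\arg w=\omega(\varrho^2)+O(\delta^3).
\]

A branch counted by $N_b^{\rm w}$ contains an interval $J$ of length $\delta/4$ made of such rays. The frequencies at its two ends differ by at least $c\delta^2$. So $\Theta$ changes across $J$ by at least $c\delta^2t-C$. At consecutive multiples of $\pi$, Eq.~(\ref{eq:y}) shows that $y-y_*$ has opposite signs and magnitude at least $c\delta$. Therefore
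\begin{equation}\label{eq:wind}
\frac{\varepsilon\delta}{4}\ge\int_J|s|\,da\ge c\delta\,(c\delta^2t-C),
\end{equation}
which forces $t<C\delta^{-2}$. Since $\mathcal N\le C(\delta^2t)^{-1/3}$, Eq.~(\ref{eq:wire}) also holds for $t>\delta^{-3}$.
\end{proof}

For $V=\sin y$ we have $A=1$ and $\beta=-1/16$. At normal incidence the decay law becomes
\begin{equation}
N_b^{\rm w}(t)\simeq\frac{2}{\pi}\left(\frac{4\varepsilon^2}{\delta^2t}\right)^{1/3},
\end{equation}
with no adjustable constant. This potential is not generic, but the argument of Step 4 applies to its whole front.

\begin{corollary}\label{cor:sine}
Fix $\delta$ and $p_0$. For $V=\sin y$, and for all periodic potentials sufficiently close to it, $N_b(t)=0$ after a finite time.
\end{corollary}

\begin{proof}
Choose finitely many short closed intervals on which the energy $p_0^2/2+\sin a$ is strictly monotone and differs from $\pm1$, so that every interval of length $\delta$ contains one. The pendulum frequency has nonzero derivative in the energy, both for trapped and for passing rays. So the ends of each interval have different frequencies. Under a small perturbation, Moser's theorem keeps the actions close to their initial values forever, and the angle variables of the two ends still separate linearly.

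For passing rays, the positions then separate linearly. For trapped rays, $y$ performs a linearly growing number of oscillations of fixed amplitude across the interval, as in Eq.~(\ref{eq:wind}). In both cases $\int|s|\,da\to\infty$ on each interval.
\end{proof}

\section{\label{sec:discussion}Discussion}

The proposal of Ref.~\cite{source} that chaos creates branched flow holds in a precise form. Caustics multiply at the stretching rate of the front in ordered and disordered media alike. In a lattice, exponential multiplication is possible exactly when the topological entropy is positive.

The proposed floor, however, is not the long-time behavior. A superwire confines its rays forever, but generically it does not keep any fixed amount of flux unstretched. The slowness of Eq.~(\ref{eq:regimes}) may explain why a floor is seen over finite distances, since under axial illumination it takes an eightfold increase in distance to halve the count. Algebraic decay was considered in Ref.~\cite{source} as a possible late effect of stickiness. The power laws found here have a different origin and occur even in an integrable potential.

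Our results have definite limits. They concern rays in the quasi-2D approximation, and the decay laws require its axis to be a lattice direction. Theorem~\ref{th:death} gives no explicit extinction time. For a particular potential, such as the Fermi lattice, it requires checking conditions (i) and (ii) on finitely many intervals. We have not calculated the transient rate $\Omega$ of the chaotic sea. Finally, diffraction will smooth the narrowest folds, and it remains to be seen how much of the $t^{-1/3}$ range survives at a given wavelength.

\end{document}
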